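\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HS}{\mathcal{S}}
\newcommand{\LP}{\mathcal{LP}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Iterated log-concavity and a recursion in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en proved that the transformation $a_k\mapsto a_k^2-a_{k-1}a_{k+1}$ of
coefficients preserves the class of polynomials whose zeros are real and
non-positive, as conjectured by Fisk, McNamara--Sagan and Stanley. We give a
self-contained proof which consists of one integration by parts and an induction
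on the degree. It needs no symmetric function identity, no
Grace--Walsh--Szeg\H{o} theorem, and no information about the zeros of special
polynomials. We also give short proofs of Br\"and\'en's algebraic and
transcendental characterizations of related quadratic transformations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\{a_k\}_{k=0}^n$ be a real sequence, extended by zeros in both directions,
and let $\LL$ be the operator that replaces $a_k$ by $a_k^2-a_{k-1}a_{k+1}$. One
calls a non-negative sequence \emph{infinitely log-concave} if it stays
non-negative however many times $\LL$ is applied. The notion is due to Boros and
Moll \cite{BM}, who expected the rows of Pascal's triangle to be examples.
Log-concavity itself is not preserved by $\LL$, so one looks for a stronger
property that is. Fisk \cite{Fi}, McNamara--Sagan \cite{MS} and Stanley (see
\cite{MS}) proposed that real-rootedness is such a property, and Br\"and\'en
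\cite{Br} proved that they were right.

\begin{theorem}[Br\"and\'en]\label{main}
If all zeros of $P(z)=\sum_{k=0}^n a_kz^k$ lie in $(-\infty,0]$, then so do all
zeros of
$$
Q(z)=\sum_{k=0}^n(a_k^2-a_{k-1}a_{k+1})z^k .
$$
The same holds for the interval $(-\infty,0)$. If moreover the $a_k$ are
non-negative, then $\{a_k\}_{k=0}^n$ is infinitely log-concave.
\end{theorem}

The theorem is also the final step in Xie and Zhang's recent proof \cite{XZ} that
the Boros--Moll sequences are infinitely log-concave.

The proof in \cite{Br}, see also \cite[Section 9.4]{Br2}, has three ingredients.
A symmetric function identity involving the Catalan numbers expresses $Q$ through
a multi-affine polynomial. The Grace--Walsh--Szeg\H{o} theorem then reduces the
problem to the case $P=(1+z)^n$. That case is settled by the theory of Jacobi
polynomials, or by Mal\'o's theorem. The extensions by Grabarek \cite{Gr} and by
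Br\"and\'en and Chasse \cite{BC} follow the same plan, and we know of no earlier
proof that departs from it.

In Sections \ref{ident} and \ref{rec} we prove Theorem \ref{main} without any of
the three. We write $Q(z^2)$ as an integral, and find that a quotient of two such
integrals obeys the recursion
$$
r=\frac1{n+3}\sum_{j=1}^n\frac{4+w_jr_j}{w_j+r_j},
$$
which preserves the right half-plane. From \cite{Br} we keep the passage to
$Q(z^2)$ and the variables $w_j$ in \eqref{factor}. The idea of proving
non-vanishing by inductively confining a quotient to a half-plane is borrowed from
Heilmann and Lieb's work on matching polynomials \cite{HL}.

Br\"and\'en also characterized, in the manner of P\'olya and Schur, the members of
a large family of quadratic transformations that behave like $\LL$. We prove these
characterizations in Sections \ref{alg} and \ref{trans}, which are not needed for
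Theorem \ref{main}. They contain the half-plane case of Grace's theorem, so at
that point we include the classical argument. The gain there is more modest: the
counting argument, the Hermite--Biehler theorem and the Jensen polynomial
criterion used in \cite{Br} are no longer needed.

\section{Two integral identities}\label{ident}
Let $P(z)=\sum_{k=0}^na_kz^k=\prod_{j=1}^n(1+\rho_jz)$, where the $\rho_j$ are
non-zero complex numbers, and let $z\neq0$. Since
$(1+ut)(1+u/t)=u(t+1/t+u+1/u)$, we have
\begin{equation}\label{factor}
P(zt)P(z/t)=a_nz^n\prod_{j=1}^n(x+w_j),\quad\mbox{ where }\
x=t+\frac1t,\quad w_j=\rho_jz+\frac1{\rho_jz}.
\end{equation}
Define a linear functional on $\CC[x]$ by
$$
L(f)=\frac1\pi\int_0^{2\pi}f(2\cos\theta)\sin^2\theta\,d\theta .
$$
The left side of \eqref{factor} is $\sum_{k,\ell}a_ka_\ell z^{k+\ell}t^{k-\ell}$.
The integral $\frac1\pi\int_0^{2\pi}e^{im\theta}\sin^2\theta\,d\theta$ equals $1$
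for $m=0$, equals $-1/2$ for $m=\pm2$, and vanishes for all other integers $m$.
Hence $L(1)=1$ and $L(x)=0$, and putting $t=e^{i\theta}$ in \eqref{factor} gives
\begin{equation}\label{integral}
Q(z^2)=a_nz^n\,L\Big(\prod_{j=1}^n(x+w_j)\Big).
\end{equation}

The second identity is the standard integration by parts formula for the
semicircle law. With $x=2\cos\theta$, the periodic function
$2f(2\cos\theta)\sin^3\theta$ has derivative
$\big(3xf(x)-(4-x^2)f'(x)\big)\sin^2\theta$. Thus
\begin{equation}\label{parts}
3L(xf)=L\big((4-x^2)f'\big),\quad\mbox{ for all } f\in\CC[x].
\end{equation}

\section{A half-plane recursion and a proof of Theorem \ref{main}}\label{rec}
Let $H=\{z\in\CC:\Re z>0\}$.

\begin{lemma}\label{key}
Let $f(x)=\prod_{j=1}^n(x+w_j)$, where $w_1,\ldots,w_n\in H$. Then
$$
L(f)\neq0\quad\mbox{ and }\quad\Re\frac{L(xf)}{L(f)}\geq0 .
$$
\end{lemma}

\begin{proof}
For $n=0$ we have $L(1)=1$ and $L(x)=0$. Let $n\geq1$ and $f_j=f/(x+w_j)$. By
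induction $L(f_j)\neq0$, and $r_j=L(xf_j)/L(f_j)$ has non-negative real part.
Therefore, for each $j$,
\begin{equation}\label{step}
L(f)=(w_j+r_j)L(f_j)\neq0 .
\end{equation}
Since $f'=\sum_jf_j$ and $nxf=\sum_j(x^2+w_jx)f_j$, adding $nL(xf)$ to both sides
of \eqref{parts} cancels the terms $x^2f_j$ and leaves
$$
(n+3)L(xf)=\sum_{j=1}^nL\big((4+w_jx)f_j\big)=\sum_{j=1}^n(4+w_jr_j)L(f_j).
$$
Divide by \eqref{step} to obtain
$$
(n+3)\frac{L(xf)}{L(f)}=\sum_{j=1}^n\frac{4+w_jr_j}{w_j+r_j}.
$$
Every term on the right lies in $H$, because
\[
\Re\frac{4+wr}{w+r}=\frac{(4+|r|^2)\Re w+(4+|w|^2)\Re r}{|w+r|^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying $P$ by $cz^m$ multiplies $Q$ by $c^2z^m$. It is therefore enough to
show that $Q$ has only negative zeros when $P(z)=\prod_{j=1}^n(1+\rho_jz)$ with
all $\rho_j>0$. If $z\in H$, then $w_j=\rho_jz+1/(\rho_jz)\in H$ for all $j$, so
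$Q(z^2)\neq0$ by \eqref{integral} and Lemma \ref{key}. The squares of the points
of $H$ fill $\CC\setminus(-\infty,0]$, and $Q(0)=1$. Hence all zeros of $Q$ are
negative. In particular $Q$ is again a product of factors $1+\sigma z$ with
$\sigma>0$, so its coefficients are non-negative and the argument may be iterated.
\end{proof}

\section{Algebraic characterizations of quadratic transformations}\label{alg}
Write $\PP$ for the set of real polynomials with all zeros in $(-\infty,0]$, and
$\PP_n$ for those of degree at most $n$. Write $\HS$ for the set of complex
polynomials with no zeros in $H$. We include the zero polynomial in all three
sets. If $g\in\HS$ is not constant, then partial fractions show that
$\Re(g'/g)>0$ on $H$. Consequently,
\begin{equation}\label{lucas}
g'+ug\in\HS\quad\mbox{ whenever } g\in\HS \mbox{ and } \Re u\geq0 .
\end{equation}

Fix a complex sequence $\mu=\{\mu_k\}_{k=0}^\infty$. As in \cite{Br}, put
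$$
T_\mu\Big(\sum_ka_kz^k\Big)=\sum_{k\leq\ell}\mu_{\ell-k}a_ka_\ell z^{k+\ell}
\quad\mbox{ and }\quad
W_n=\sum_{0\leq k\leq\ell\leq n}\mu_{\ell-k}e_ke_\ell ,
$$
where the $e_k$ are the elementary symmetric polynomials in $z_1,\ldots,z_n$. With
$x=t+1/t$, the elements $1$ and $t^m+t^{-m}$, $m\geq1$, form a basis of $\CC[x]$.
Let $L_\mu$ be the linear functional sending them to $\mu_0$ and $\mu_m$,
respectively, and set
\begin{align*}
\gamma_k&=L_\mu(x^k)=\sum_{j=0}^{\lfloor k/2\rfloor}\binom kj\mu_{k-2j},\\
p_n(w)&=L_\mu\big((x+w)^n\big)=\sum_{k=0}^n\binom nk\gamma_kw^{n-k}.
\end{align*}
Applying $L_\mu$ to \eqref{factor}, with $z=1$ and $\rho_j=z_j$, gives
\begin{equation}\label{W}
W_n(z_1,\ldots,z_n)=z_1\cdots z_n\,
L_\mu\Big(\prod_{j=1}^n\big(x+z_j+1/z_j\big)\Big).
\end{equation}
This is the identity \cite[Theorem 2.1]{Br}, which was obtained there by counting
monomials.

For general $\mu$ the role of Lemma \ref{key} is taken by Grace's theorem for a
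half-plane. The proof below is the classical one by polar derivatives, which goes
back to Laguerre and Szeg\H{o}, see \cite[Chapter 3]{RS}.

\begin{lemma}[Grace]\label{grace}
Let $\Lambda$ be a linear functional on $\CC[x]$ such that $p(w)=\Lambda((x+w)^n)$
is non-zero for all $w\in H$. Then $\Lambda\big(\prod_{j=1}^n(x+w_j)\big)\neq0$
for all $w_1,\ldots,w_n\in H$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, write $p(w)=c\prod_{k=1}^d(w+u_k)$, where
$d\leq n$ and $\Re u_k\geq0$. Let $w\in H$ and
$s=p'(w)/(np(w))=\frac1n\sum_k(w+u_k)^{-1}$. By the Cauchy--Schwarz inequality,
$$
\Re s\geq\frac{\Re w}n\sum_{k=1}^d|w+u_k|^{-2}\geq|s|^2\Re w .
$$
So either $s=0$ or $\Re(1/s)\geq\Re w>\Re(w-w_n)$. In both cases
$$
\Lambda\big((x+w_n)(x+w)^{n-1}\big)=p(w)\big(1-(w-w_n)s\big)\neq0 .
$$
Now apply induction to the functional $f\mapsto\Lambda((x+w_n)f)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{Br}}]\label{algT}
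For each $n\in\NN$, the four conditions below are equivalent.
\begin{itemize}
\item[(i)] $T_\mu(\PP_n)\subseteq\HS$;
\item[(ii)] $T_\mu((1+z)^n)\in\HS$;
\item[(iii)] $p_n\in\HS$;
\item[(iv)] $W_n$ vanishes identically or has no zeros in $H^n$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{W} we have $T_\mu((1+z)^n)=W_n(z,\ldots,z)=z^np_n(z+1/z)$. Thus each of
(i) and (iv) implies (ii). The map $z\mapsto z+1/z$ takes every complex value and
preserves the sign of the real part, so (ii) implies (iii).

Assume (iii). If $p_n\equiv0$, then $\gamma_0=\cdots=\gamma_n=0$, and $W_n\equiv0$
by \eqref{W}. Otherwise $W_n$ has no zeros in $H^n$, by \eqref{W} and Lemma
\ref{grace}. This proves (iv). Since $p_n'=np_{n-1}$, it follows from
\eqref{lucas} that (iii), and hence (iv), holds with any $d\leq n$ in place of
$n$. Each $P\in\PP_n$ has the form $cz^m\prod_{j=1}^d(1+\rho_jz)$ with $d\leq n$
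and $\rho_j>0$, and then
$T_\mu(P)=c^2z^{2m}W_d(\rho_1z,\ldots,\rho_dz)\in\HS$. This proves (i).
\end{proof}

Now fix a real sequence $\alpha=\{\alpha_j\}_{j=0}^\infty$ and
$\varepsilon\in\{0,1\}$, and let
$$
U\Big(\sum_ka_kz^k\Big)=
\sum_k\Big(\sum_{j=0}^k\alpha_ja_{k-j}a_{k+\varepsilon+j}\Big)z^k .
$$
The cases $\varepsilon=0$ and $\varepsilon=1$ are the operators $U_\alpha$ and
$V_\alpha$ of \cite{Br}. If $\mu_{2j+\varepsilon}=\alpha_j$ and all other $\mu_k$
are zero, then
\begin{equation}\label{TU}
T_\mu(P)(z)=z^\varepsilon\,U(P)(z^2).
\end{equation}

\begin{theorem}[{\cite[Theorems 4.2 and 4.4]{Br}}]\label{algU}
For each $n\in\NN$, the three conditions below are equivalent.
\begin{itemize}
\item[(i)] $U(\PP_n)\subseteq\PP_n$;
\item[(ii)] $U((1+z)^n)\in\PP_n$;
\item[(iii)] $\PP_n$ contains the polynomial
$$
q_n(z)=\sum_{k=0}^{\lfloor(n-\varepsilon)/2\rfloor}
\Big(\sum_{j=0}^k\frac{\alpha_j}{(k-j)!\,(k+\varepsilon+j)!}\Big)
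\frac{z^k}{(n-2k-\varepsilon)!}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
Squaring maps $H$ onto $\CC\setminus(-\infty,0]$, so a real polynomial $g$ is in
$\PP$ if and only if $z^\varepsilon g(z^2)\in\HS$. Moreover $U$ does not raise
degrees, inversion maps $H$ onto itself, and
$z^np_n(1/z)=n!\,z^\varepsilon q_n(z^2)$. By \eqref{TU}, the three conditions are
therefore (i)--(iii) of Theorem \ref{algT}.
\end{proof}

\section{Transcendental characterizations of quadratic transformations}
\label{trans}
Let $\overline\PP$ and $\overline\HS$ consist of the entire functions that are
locally uniform limits of polynomials in $\PP$ and $\HS$, respectively. Thus
$\overline\PP$ is, up to sign, the Laguerre--P\'olya class $\LP^+$, see
\cite[Chapter VIII]{Le}. Each coefficient of $T_\mu(P)$ or $U(P)$ is a polynomial
in finitely many coefficients of $P$. Hence both operators act on formal power
series and respect coefficientwise limits. To return to entire functions we use,
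as does \cite{Br}, a lemma of Sz\'asz \cite{Sz}. We include its standard proof.

\begin{lemma}[Sz\'asz]\label{szasz}
If polynomials $g_m\in\HS$ converge coefficientwise to a non-zero formal power
series $g$, then $g$ is entire and the convergence is locally uniform.
\end{lemma}

\begin{proof}
By Cauchy's estimates it suffices to bound the $g_m$ uniformly on each disk.
Suppose first that $g(0)\neq0$. For large $m$ write
$$
g_m(z)/g_m(0)=1+b_1z+b_2z^2+\cdots=\prod_j(1+\sigma_jz),
\quad\mbox{ where }\Re\sigma_j\geq0 .
$$
Then
$$
\sum_j|\sigma_j|^2=2\sum_j(\Re\sigma_j)^2-\Re\sum_j\sigma_j^2
\leq2|b_1|^2+|b_1^2-2b_2|=:B.
$$
Since $|1+u|^2\leq\exp(2\Re u+|u|^2)$, we get
$|g_m(z)|\leq|g_m(0)|\exp(|b_1z|+B|z|^2/2)$, and $g_m(0)$, $b_1$ and $B$ are
bounded in $m$. If $g$ vanishes to order $M$ at the origin, apply this to the
derivatives $g_m^{(M)}$, which are in $\HS$ by \eqref{lucas}, and integrate $M$
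times. The constants of integration converge, and so are bounded.
\end{proof}

\begin{theorem}[{\cite[Theorems 5.4, 5.7 and 5.8]{Br}}]\label{transT}
The three conditions below are equivalent.
\begin{itemize}
\item[(i)] $T_\mu(\PP)\subseteq\HS$;
\item[(ii)] $T_\mu(e^z)=\sum_{k=0}^\infty\gamma_kz^k/k!\in\overline\HS$;
\item[(iii)] $T_\mu(\overline\PP)\subseteq\overline\HS$.
\end{itemize}
So are the conditions $U(\PP)\subseteq\PP$, $\ U(e^z)\in\overline\PP$ and
$U(\overline\PP)\subseteq\overline\PP$.
\end{theorem}

\begin{proof}
Assume (i), and let $P_m\in\PP$ converge to $\phi\in\overline\PP$. The polynomials
$T_\mu(P_m)\in\HS$ converge coefficientwise to $T_\mu(\phi)$. By Lemma
\ref{szasz}, either $T_\mu(\phi)=0$ or the convergence is locally uniform. This
gives (iii), which implies (ii) because $e^z=\lim(1+z/m)^m$.

Assume (ii), and let $g_m\in\HS$ converge to $T_\mu(e^z)$. We argue as in the
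Hermite--Poulain theorem. With $D=d/dw$, the operator $g_m(D)$ is a constant times
a product of factors $D+u$ with $\Re u\geq0$, so $g_m(D)w^n\in\HS$ by
\eqref{lucas}. These polynomials converge to $\sum_k\gamma_kD^kw^n/k!=p_n(w)$. By
Hurwitz's theorem, a locally uniform limit of holomorphic functions without zeros
in $H$ has no zeros in $H$ or vanishes identically. Hence $p_n\in\HS$ for all $n$,
and Theorem \ref{algT} gives (i).

Since $\PP\subseteq\HS$, the first paragraph applies equally to $U$, with $\PP$ as
the target. Finally, if $U(e^z)\in\overline\PP$, then $T_\mu(e^z)\in\overline\HS$
for the sequence $\mu$ in \eqref{TU}. Thus $T_\mu(\PP)\subseteq\HS$, that is,
$U(\PP)\subseteq\PP$.
\end{proof}

\begin{remark}
In \cite{Br} the conditions on $U$ are stated with $\LP^+$, whose members have
non-negative coefficients. This amounts to normalizing the first non-zero term
$\alpha_j$ of $\alpha$ to be positive. Indeed, if
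$P=cz^m\prod_{k=1}^d(1+\rho_kz)\in\PP$, then either $U(P)=0$ or the lowest
non-zero coefficient of $U(P)$ is
$c^2\alpha_je_{2j+\varepsilon}(\rho_1,\ldots,\rho_d)$. So when
$U(\PP)\subseteq\PP$, all non-zero coefficients of $U(P)$ have the sign of
$\alpha_j$, and this persists in the limit.
\end{remark}

\section{Further applications of the recursion}
Two known extensions of Theorem \ref{main} follow from Sections \ref{ident} and
\ref{rec} alone.

\begin{example}
Let $p\geq1$ be an integer, and replace the weight $\sin^2\theta$ in the
definition of $L$ by $4^{p-1}\sin^{2p}\theta$. We still have $L(1)>0$ and
$L(x)=0$. Differentiating $2f(2\cos\theta)\sin^{2p+1}\theta$ gives \eqref{parts}
with $2p+1$ in place of $3$. The proof of Lemma \ref{key} is therefore unchanged,
except that $n+3$ becomes $n+2p+1$. Since
$(2\sin\theta)^{2p}=\sum_{j=-p}^p(-1)^j\binom{2p}{p-j}e^{2ij\theta}$, identity
\eqref{integral} now holds for the polynomial $Q$ whose $k$th coefficient is
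$$
\frac12\binom{2p}pa_k^2+\sum_{j=1}^p(-1)^j\binom{2p}{p-j}a_{k-j}a_{k+j}.
$$
Hence this polynomial has only negative zeros whenever $P$ does. This is the main
theorem of Grabarek \cite{Gr}, whose proof goes through super Catalan numbers,
hypergeometric polynomials and the Grace--Walsh--Szeg\H{o} theorem.
\end{example}

\begin{example}
Let $S_\varphi=\{z\neq0:|\arg(-z)|<\varphi\}$, and suppose that all zeros of $P$
lie in $S_\varphi$, where $0<\varphi<\pi/2$. After normalizing $P(0)=1$ we have
$|\arg\rho_j|<\varphi$ for all $j$. If $z\neq0$ and $|\arg z|\leq\pi/2-\varphi$,
then every $w_j$ is in $H$, so $Q(z^2)\neq0$ by \eqref{integral} and Lemma
\ref{key}. As $Q(0)\neq0$, all zeros of $Q$ lie in $S_{2\varphi}$. This is
\cite[Theorem 7.2]{Br} for the operator $\LL$.
\end{example}

\end{document}
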